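\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\rd}{\operatorname{round}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\rk}{\operatorname{rank}}

\title{A Few Spare Seats Keep Changing Matching Markets Stable:\\ Tight Polylogarithmic Bounds on the Number of Reassignments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boehmer, Heeger, and Niedermeier [AAAI 2022] found that a single change in a matching market can force much of a stable matching to be rebuilt. We prove that slightly flexible quotas remove this effect in every market. For \textsc{Hospital Residents} with arbitrary preferences, arbitrary quotas, and at most $n$ residents, we give a deterministic online algorithm that changes only $O(\eps^{-1}\log^2 n)$ pairs per update, amortized. Its matching is at all times exactly stable for quotas that are, up to rounding, at most an $\eps$-fraction below the true ones. The same holds with quotas that are at most an $\eps$-fraction above the true ones. In \textsc{Stable Marriage}, the matching is always stable after setting aside at most $\eps n$ unmatched women. We also prove that the bound is optimal for deterministic algorithms, in both $n$ and $\eps$. In contrast, tolerating $O(n)$ blocking pairs still requires $\Omega(n)$ changes per update.
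\end{abstract}

\section{Introduction}
A matching market does not stand still once its matching has been announced. Consider a district that assigns students to schools. Families move in and out, and students revise their choices. A newcomer with high priority at a full school has a claim to a seat there. Honoring this claim displaces another student, who has a claim at the next school, and so on. The district wants to respect all priorities at all times, but every reassignment is a burden on a family.

The underlying model is \textsc{Hospital Residents}, with \textsc{Stable Marriage} as the special case of unit quotas. Bredereck et al.~\cite{BCKLN} and Boehmer, Heeger, and Niedermeier~\cite{BHN} studied how to find a stable matching of the changed market that is closest to the old matching. Without ties, this can be done in polynomial time. However, the closest stable matching may be far away. In the experiments of~\cite{BHN} on random markets with 100 agents, deleting one agent changed on average 38\% of the matching. In the worst case, a linear number of pairs has to change again and again. This leads to the question behind this line of work: \emph{how little must one give up so that small changes of the market cause only small changes of the matching?}

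We answer this question when the concession is made in the quotas and all priorities are respected. First, we show that leaving an $\eps$-fraction of the seats empty, or adding an $\eps$-fraction of seats, reduces the number of changes per update from linear to polylogarithmic. This needs no assumption on the preferences, the quotas, or the updates. Second, we prove a matching lower bound. Third, we show that in the worst case a few blocking pairs cannot achieve the same effect.

\subsection{Related Work}
Our starting point is the work of Boehmer et al.~\cite{BHN}, from which we take the distance between matchings and the types of changes. They also show experimentally that a few blocking pairs reduce the necessary adjustments. Their results, like those in~\cite{BCKLN,FKLS,GLMV}, concern one round of changes. For sequences of changes, Bhattacharya et al.~\cite{BHHKW} maintain near-popular matchings, with an amortized number of changes that depends on the maximum degree. Kanade et al.~\cite{KLM} track an almost stable matching when preferences evolve randomly and have to be probed. We know of no earlier polylogarithmic bound for arbitrary preferences that excludes justified envy.

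Adjusting quotas is an established relaxation of stability. Nguyen and Vohra~\cite{NV} use it to guarantee existence in markets with couples; see~\cite{CC,Gl} for optimization questions. Our variant with empty seats yields envy-free matchings~\cite{WR}. Up to rounding, it is the approximate stability of Kannan et al.~\cite{KMRW}, with an additional bound on the total number of withheld seats. Kannan et al.\ already use empty seats to dampen the influence of a single student. Their aim is approximate truthfulness in a static market with large quotas, and they do not bound reassignments.

Technically closest is \emph{list labeling}, the problem of keeping $n$ items sorted in an array with few empty cells. It corresponds to unit quotas and identical preferences on each side. Itai et al.~\cite{IKR} achieve $O(\log^2 n)$ amortized moves in an array of linear size. Bul\'anek, Kouck\'y, and Saks~\cite{BKS} prove that deterministic algorithms need $\Omega(\eps^{-1}\log^2 n)$ moves when an $\eps$-fraction of the cells is empty. Randomized algorithms can do better~\cite{Ben}. These algorithms rebalance intervals of the array, and a general market has no such intervals. Our results show that, for deterministic algorithms, arbitrary preferences are nevertheless no more costly than a sorted list.

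We borrow several tools: the logarithmic method of Bentley and Saxe~\cite{BS}, cutoffs~\cite{AL}, the splitting of a hospital into two groups of seats~\cite{FITUY}, and stable allocations~\cite{BB}. Our rounding is in the spirit of~\cite{DGI,LST}, with the added need to be insensitive to changes. Our lower bound takes from~\cite{BKS} the idea of attacking intervals that maximize a trade-off between length and density.

\subsection{Our Contributions}
In Section~\ref{s:one}, we prove a repair lemma for one batch of changes. Each hospital keeps its old cutoff unless its enrollment would leave a tolerance band. Then $k$ changes cause only $O(k/\eps)$ reassignments, whatever the preferences are.

A repair uses up tolerance, so it cannot simply be repeated. In Section~\ref{s:dyn}, we recover the tolerance and obtain our main result: amortized $O(\eps^{-1}\log^2 n)$ changes per update, forever (Theorem~\ref{t:up}). This includes \textsc{Stable Marriage}, where no quota can be subdivided.

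In Section~\ref{s:low}, we show that this is optimal for deterministic algorithms (Theorem~\ref{t:low}). For unit quotas and empty seats, the lower bound follows from~\cite{BKS}. We give a short direct proof that also covers larger quotas and additional seats. Section~\ref{s:other} shows the limits of blocking pairs, of randomization, and of bounds without amortization. Table~\ref{tab} summarizes the results.

\begin{table}[t]
\centering
\begin{tabular}{l|l|l}
relaxation & algorithms & changed pairs per update\\ \hline
$\beta$ blocking pairs & all, even offline & $\Omega(n^2/(n+\beta))$ (Pr.~\ref{p:bp})\\ \hline
$\eps$-flexible quotas & deterministic online & $\Theta(\eps^{-1}\log^2 n)$ (Th.~\ref{t:up} and~\ref{t:low})\\
 & all, even offline & $\Omega(\eps^{-1}\log n)$ (Pr.~\ref{p:off})\\
 & all, without amortization & $\Omega(\sqrt n)$ (Pr.~\ref{p:off})
\end{tabular}
\caption{Summary of the bounds, amortized except in the last row. The parameter ranges of the lower bounds are given in the statements.}\label{tab}
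\end{table}

\section{Preliminaries}
A \emph{market} $\I$ consists of a set $R$ of residents, a set $H$ of hospitals, a set of acceptable resident-hospital pairs, and an integer quota $q_h\ge1$ for each hospital $h$. Each agent ranks its acceptable partners strictly. (Our upper bounds extend to weak stability with ties by fixing a tie-breaking.) A \emph{matching} $M$ is a set of acceptable pairs in which each resident occurs at most once. We write $M(r)$ for the hospital of $r$, and $M(r)=\bot$ if there is none. Every resident ranks $\bot$ last. A \emph{place} is a hospital or $\bot$, and $M(h)$ is the set of residents at place $h$.

A resident $r$ \emph{desires} a hospital $h$ in $M$ if the pair is acceptable and $r$ prefers $h$ to $M(r)$. A hospital is \emph{desired} if some resident desires it. The matching is \emph{envy-free} if each hospital $h$ prefers every member of $M(h)$ to every resident who desires $h$. For integer vectors $0\le a\le b$, we call $M$ \emph{$[a,b]$-stable} if it is envy-free, $|M(h)|\le b_h$ for all hospitals, and $|M(h)|\ge a_h$ for all desired hospitals. It is \emph{stable for quotas $c$} if it is $[c,c]$-stable. This is the usual requirement that no pair blocks $M$. The only external result we use is that the Gale--Shapley algorithm computes a stable matching for any quotas in polynomial time~\cite{GS}.

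Let $0<\eps\le1$. A matching $M$ is \emph{$\eps$-underbooked} if it is stable for some integer quotas $c$ with
\[
\lfloor(1-\eps)q_h\rfloor\le c_h\le q_h\ \text{ for all } h\qquad\text{and}\qquad \sum_h (q_h-c_h)\le\eps|M|.
\]
It is \emph{$\eps$-overbooked} if it is stable for some integer quotas $c$ with
\[
q_h\le c_h\le\lceil(1+\eps)q_h\rceil\ \text{ for all } h\qquad\text{and}\qquad \sum_h (c_h-q_h)\le\eps|M|.
\]
In \textsc{Stable Marriage}, with women as hospitals, an $\eps$-underbooked matching is thus a one-to-one matching that is stable after removing at most $\eps|M|$ unmatched women.

An \emph{update} deletes an agent or adds a new one. An added agent has an arbitrary list and takes arbitrary positions in the lists of the other side. The \emph{weight} of an update is $1$ for a resident and $q_h$ for a hospital $h$, since deleting a full hospital already dissolves $q_h$ pairs. This covers all four change types of~\cite{BHN}. Replacing a list is a deletion followed by an addition. A swap in any list is simulated by deleting and adding one resident involved. We treat a re-added agent as a new agent, which can only increase the costs we count.

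\begin{center}
\begin{minipage}{0.9\linewidth}
\textsc{Dynamic Hospital Residents} with underbooking [overbooking]\\
\textbf{Input:} A market $\I_0$, numbers $\eps$ and $n\ge 2$, and an online sequence of updates that produces markets $\I_1,\I_2,\dots$. Each market has at most $n$ residents.\\
\textbf{Task:} For each $t\ge 0$, output an $\eps$-underbooked [$\eps$-overbooked] matching $M_t$ of $\I_t$ before seeing the next update.
\end{minipage}
\end{center}
The \emph{recourse} of update $t$ is $|M_{t-1}\triangle M_t|$. The \emph{amortized recourse} is the total recourse divided by the total weight of the updates.

When comparing a market $\I$ with a later market $\I'$, we call an agent \emph{surviving} if it belongs to both, \emph{deleted} if it belongs only to $\I$, and \emph{added} if it belongs only to $\I'$. Acceptability and preferences among surviving agents are the same in both markets.

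\section{Incremental Hospital Residents with Flexible Quotas}\label{s:one}
We begin with a single batch of updates. The idea is that a hospital moves its cutoff only when its enrollment reaches an end of a widened band. Such a hospital has absorbed part of the disturbance, so there cannot be many of them.

\begin{lemma}\label{l:repair}
Let $\I'$ arise from $\I$ by updates, and let $X$ be $[a,b]$-stable in $\I$. Let $0\le a'\le b'$ be integer vectors for $\I'$ with $a'_h=a_h-s_h$ and $b'_h=b_h+s_h$, where $s_h\ge0$, for each surviving hospital $h$. Put
\[
w=\#\{\text{added residents}\}+\#\{\text{deleted residents}\}+\sum_{h\text{ deleted}}b_h+\sum_{h\text{ added}}b'_h .
\]
One run of the Gale--Shapley algorithm yields an $[a',b']$-stable matching $X'$ of $\I'$ with the following property. There is a set $K$ of hospitals, containing all added and deleted ones, such that
\begin{enumerate}
\item[(i)] the sum of $s_h$ over the surviving hospitals in $K$ is at most $w$, and
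\item[(ii)] apart from at most $2w$ \emph{exceptional} residents, every resident $r$ of either market survives and satisfies $X(r)=X'(r)$ or $X(r),X'(r)\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a surviving hospital $h$, let $E_h$ be the set of residents on its list in $\I'$ whom it prefers to every surviving resident who desires $h$ in $X$. For an added hospital, let $E_h=\emptyset$. In both cases, $E_h$ is an initial segment of the list of $h$.

Split each hospital $h$ of $\I'$ into a \emph{core} with quota $a'_h$, which has the list of $h$, and a \emph{buffer} with quota $b'_h-a'_h$, which has this list restricted to $E_h$. In the list of a resident $r$, replace $h$ by its core, followed by its buffer if $r\in E_h$. Compute a stable matching of this market, and merge each core with its buffer to obtain $X'$.

Suppose that $r$ desires $h$ in $X'$. Then the core of $h$ is full of residents whom $h$ prefers to $r$. If $r\in E_h$, the same holds for the buffer. If $r\notin E_h$, then $h$ prefers all of $E_h$ to $r$. Hence $X'$ is $[a',b']$-stable.

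Let $K^+$ consist of the deleted hospitals and the surviving hospitals $h$ that some resident of $E_h$ desires in $X'$. Let $K^-$ consist of the added hospitals and the surviving hospitals $h$ with $X'(h)\not\subseteq E_h$. We set $K=K^+\cup K^-$.

A surviving $h\in K^+$ has a full core and a full buffer, so
\begin{equation}\label{e:plus}
|X'(h)|=b'_h\ge|X(h)|+s_h .
\end{equation}
It prefers all its residents to a member of $E_h$, so $X'(h)\subseteq E_h$. Thus $K^+$ and $K^-$ are disjoint.

A surviving $h\in K^-$ has a resident outside $E_h$ in its core. Its buffer is then empty, because a resident in the buffer would form a blocking pair with the core. Since $E_h$ is not its whole list, $h$ is desired in $X$. Therefore
\begin{equation}\label{e:minus}
|X'(h)|\le a'_h\le|X(h)|-s_h .
\end{equation}

Next, we claim that every surviving resident $r$ satisfies
\begin{equation}\label{e:move}
X(r)\neq X'(r)\quad\Longrightarrow\quad X(r)\in K^+\ \text{ or }\ X'(r)\in K^- .
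\end{equation}
This is clear if $X(r)$ is deleted or $X'(r)$ is added. Otherwise, there are two cases. If $r$ prefers $h=X(r)$ to $X'(r)$, then $r$ desires $h$ in $X'$. Also $r\in E_h$, as $X$ is envy-free, and so $h\in K^+$. If $r$ prefers $h=X'(r)$ to $X(r)$, then $r$ desires $h$ in $X$. Hence $r\notin E_h$ and $h\in K^-$.

By \eqref{e:move} and disjointness, no surviving resident enters $K^+$ from outside, and none leaves $K^-$. Let $p^+$ be the number of surviving residents who leave $K^+$, and let $p^-$ be the number who enter $K^-$. Counting the residents in $K^+$ with \eqref{e:plus} and those in $K^-$ with \eqref{e:minus} gives
\begin{align*}
p^++\sum_{h\in K^+\text{ surviving}}s_h&\le\#\{\text{added residents}\}+\sum_{h\text{ deleted}}b_h,\\
p^-+\sum_{h\in K^-\text{ surviving}}s_h&\le\#\{\text{deleted residents}\}+\sum_{h\text{ added}}b'_h .
\end{align*}
Adding the two lines proves (i) and $p^++p^-\le w$. Call a resident exceptional if it is added, deleted, or counted in $p^+$ or $p^-$. There are at most $2w$ of these. By \eqref{e:move}, any other resident who moves does so within $K^+$ or within $K^-$. This proves (ii).
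\end{proof}

For the one-round setting of~\cite{BHN}, we obtain a bound that is independent of the size of the market.

\begin{corollary}
Let $M_1$ be any stable matching. After updates of total weight $k$, one can find in polynomial time a matching $M_2$ with $|M_1\triangle M_2|\le14k/\eps$ that is stable for some quotas $c$ with $|c_h-q_h|\le\lceil\eps q_h\rceil$ for all $h$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{l:repair} with $a=b=q$, $a'_h=q_h-\lceil\eps q_h\rceil$, and $b'_h=q_h+\lceil\eps q_h\rceil$. The result $M_2$ is stable for $c_h=\max\{a'_h,|M_2(h)|\}$. We have $w\le2k$, and $M_1$ has at most $w/\eps+k$ residents in $K$. So at most $2w+w/\eps+k\le7k/\eps$ residents are affected, and each contributes at most two pairs.
\end{proof}

\section{Dynamic Hospital Residents}\label{s:dyn}
We now turn to unbounded sequences of updates.

\begin{theorem}\label{t:up}
\textsc{Dynamic Hospital Residents}, with underbooking as well as with overbooking, has a deterministic online algorithm with amortized recourse $O(\eps^{-1}\log^2 n)$. It handles each update in time polynomial in the size of the market and $1/\eps$.
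\end{theorem}

Our plan is to arrange the repairs so that the current matching is always at most logarithmically many repairs away from a freshly computed one. Each of these repairs needs its own slice of the tolerance, which a small hospital cannot provide. We therefore divide the residents into tokens, run the repairs on tokens, and round the result.

\subsection{Tokens and Rounding}
Put $L=\lceil\log_2 n\rceil$ and $G=\lceil(4L+2)/\eps\rceil$. Let $g=G-L-1$ for underbooking and $g=G+L+1$ for overbooking. The \emph{token market} of $\I$ replaces each resident by $G$ copies, called \emph{tokens}, with the same list. Each hospital ranks the tokens of a resident consecutively, in a fixed order, at the position of that resident.

A matching $X$ of the token market is \emph{admissible} if it is $[(g-L)q,(g+L)q]$-stable. Write $x_h$ for the number of tokens at place $h$. Since $2L+1\le\eps G/2$, every hospital $h$ satisfies the following in an admissible $X$:
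\begin{align}
\text{underbooking:}&\quad x_h\le(G-1)q_h, &&\text{and } x_h\ge(1-\eps/2)Gq_h\text{ if $h$ is desired;}\label{e:under}\\
\text{overbooking:}&\quad x_h\le(1+\eps/2)Gq_h, &&\text{and } x_h>Gq_h\text{ if $h$ is desired.}\label{e:over}
\end{align}

The \emph{support} of a resident is the set of places of its tokens. The resident is \emph{anchored} at the worst place of its support and \emph{loose} at all the others. It is \emph{whole} if its support is a single place. Nobody is loose at $\bot$.

\begin{observation}\label{o:loose}
In an admissible $X$, at most one resident is loose at a hospital $h$. If there is one, then $h$ is desired.
\end{observation}

\begin{proof}
If $r$ is loose at $h$, then a token of $r$ desires $h$. By envy-freeness, $h$ prefers every other resident with a token at $h$ to $r$. This cannot hold for two residents.
\end{proof}

For each place $h$, define $z_h=\lfloor x_h/G\rfloor$, with one exception: for overbooking, let $z_h=\lceil x_h/G\rceil$ if $h=\bot$ or $x_h\le Gq_h$. In all cases, changing $x_h$ by one changes $z_h$ by at most one.

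At most $z_h$ whole residents are at $h$, since each has $G$ tokens there. Moreover, at least $z_h$ residents are anchored at $h$. Indeed, a loose resident has at most $G-1$ tokens at $h$, so at least $\lceil(x_h-G+1)/G\rceil=\lfloor x_h/G\rfloor$ residents are anchored there. In the exceptional case, nobody is loose at $h$ by \eqref{e:over} and Observation~\ref{o:loose}, so at least $\lceil x_h/G\rceil$ residents are anchored there.

We define the matching $\rd(X)$ of $\I$ as follows. Fix an order of all residents once and for all, say by arrival. Each place $h$ lists the residents anchored at $h$, first the whole ones and then the others, each group in the fixed order. It \emph{holds} the first $z_h$ of them. A held resident is assigned to the place that holds it. Every other resident is assigned to the best place of its support.

\begin{lemma}\label{l:round}
If $X$ is admissible, then $\rd(X)$ is $\eps$-underbooked or $\eps$-overbooked, respectively.
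\end{lemma}

\begin{proof}
Let $M=\rd(X)$. Every resident is assigned within its support. So if $r$ desires $h$ in $M$, then a token of $r$ desires $h$ in $X$, and $h$ prefers every other resident with a token at $h$ to $r$. Thus $M$ is envy-free, and every hospital desired in $M$ is desired in $X$.

All whole residents are held, so a resident who is not held is loose at the place it is assigned to. By Observation~\ref{o:loose}, we get $z_h\le|M(h)|\le z_h+1$, and $|M(h)|=z_h$ unless $h$ is a hospital desired in $X$. Note also that the sums of $|M(h)|$ and of $x_h/G$ over all places both equal $|R|$.

For underbooking, let $D$ be the set of hospitals desired in $X$. For overbooking, let $D$ be the set of hospitals with $x_h>Gq_h$, which includes all desired ones. Put $Q=\sum_{h\in D}q_h$. Let $c_h=|M(h)|$ for $h\in D$ and $c_h=q_h$ otherwise.

\emph{Underbooking.} By \eqref{e:under}, all hospitals have $|M(h)|\le z_h+1\le q_h$, and those in $D$ have $|M(h)|\ge\lfloor(1-\eps)q_h\rfloor$. So $M$ is stable for $c$, and each $c_h$ is in the required range. Places outside $D$ have $|M(h)|\le x_h/G$. Hence
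\[
\sum_{h\in D}|M(h)|\ge\sum_{h\in D}x_h/G\ge(1-\eps/2)Q .
\]
This gives $Q\le2|M|$ and $\sum_h(q_h-c_h)\le\eps Q/2\le\eps|M|$.

\emph{Overbooking.} Hospitals outside $D$ have $|M(h)|=z_h\le q_h$. By \eqref{e:over}, those in $D$ have
\[
q_h\le|M(h)|\le\lfloor(1+\eps/2)q_h\rfloor+1\le\lceil(1+\eps)q_h\rceil .
\]
So $M$ is stable for $c$, each $c_h$ is in the required range, and $Q\le|M|$. Places outside $D$ have $|M(h)|\ge x_h/G$. Hence $\sum_{h\in D}|M(h)|\le(1+\eps/2)Q$, and $\sum_h(c_h-q_h)\le\eps|M|$.
\end{proof}

A repair may move far more than $O(Gk)$ tokens for updates of weight $k$. The next lemma shows that it still affects only $O(Gk)$ residents after rounding. Call a token matching \emph{$i$-relaxed} if it is $[(g-i)q,(g+i)q]$-stable.

\begin{lemma}\label{l:close}
Let $0\le i<L$, and let $X$ be an $i$-relaxed token matching for $\I$. Let $\I'$ arise from $\I$ by updates of total weight at most $k$. One run of the Gale--Shapley algorithm yields an $(i+1)$-relaxed token matching $X'$ for $\I'$ with $|\rd(X)\triangle\rd(X')|\le120\,Gk$.
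\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:repair} to the two token markets, with $s_h=q_h$. Since $g+L\le2G$, we have $w\le2Gk$. The quotas of the surviving hospitals in $K$ sum to at most $w$ by (i). The quotas of the added and deleted hospitals sum to at most $w$ by the definition of $w$. Thus $|K|\le\sum_{h\in K}q_h\le2w$.

Call a resident \emph{special} if it owns an exceptional token, or if it is loose at a hospital of $K$ in $X$ or in $X'$. By Observation~\ref{o:loose}, there are at most $2w+2|K|\le6w$ special residents. Every other resident survives. Its tokens outside $K$ do not move, and its tokens in $K$ stay in $K$. We distinguish two kinds of non-special residents.

First, suppose that $r$ has a token in $K$. In both $X$ and $X'$, the only hospital of $K$ in its support is the one where it is anchored. If $r$ is held in neither matching, then both roundings assign it to the best place of its support outside $K$, which is the same place. Since $z_h\le2q_h$ for each hospital, at most $4\sum_{h\in K}q_h\le8w$ residents are held in $K$ in one of the two matchings. So at most $8w$ residents of this kind change their place.

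Second, suppose that $r$ has no token in $K$. Then its support is unchanged, and it can change its place only by being held in just one of the two matchings. Fix a place $h\notin K$. The non-special residents anchored at $h$ are the same in $X$ and $X'$, and $h$ lists them in the same order. In both cases, $h$ holds an initial segment of them. The lengths of the two segments differ by at most $|z_h-z'_h|+m_h$. Here $z'_h$ refers to $X'$, and $m_h$ is the number of special residents anchored at $h$ in $X$ plus the number anchored at $h$ in $X'$. We have $\sum_h m_h\le12w$. Only exceptional tokens enter or leave a place outside $K$, so $\sum_{h\notin K}|z_h-z'_h|\le4w$. So at most $16w$ residents of this kind change their place.

Altogether, at most $30w$ residents are affected. The symmetric difference therefore has at most $60w\le120\,Gk$ pairs.
\end{proof}

\subsection{Recovering the Tolerance}
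It remains to schedule the repairs. We do this with a binary counter.

\begin{proof}[Proof of Theorem~\ref{t:up}]
Let $W_t$ be the total weight of the first $t$ updates. For $0\le j\le L$, let $\tau_j(t)$ be the least $s\ge0$ with $\lfloor W_s/2^j\rfloor=\lfloor W_t/2^j\rfloor$. Note that $\tau_0(t)=t$. At time $t$, the algorithm stores token matchings $X_0,\dots,X_L$ with two invariants:
\begin{enumerate}
\item[(a)] $X_j$ is an $(L-j)$-relaxed token matching for $\I_{\tau_j(t)}$.
\item[(b)] $|\rd(X_j)\triangle\rd(X_{j+1})|\le240\,G\,2^{j}$ for all $j<L$.
\end{enumerate}
Each matching is rounded in its own market. The output is $M_t=\rd(X_0)$, which is valid by (a) and Lemma~\ref{l:round}. Initially, all $X_j$ equal a stable token matching for quotas $gq$.

At update $t$, let $J$ be the largest $j\le L$ with $\tau_j(t)=t$. Then $\tau_j(t)=t$ for $j\le J$, and $\tau_j(t)=\tau_j(t-1)$ for $j>J$. We keep $X_j$ for $j>J$. If $J=L$, we let $X_L$ be a stable token matching for $\I_t$ with quotas $gq$. If $J<L$, the updates since time $\tau_{J+1}(t)$ have total weight less than $2^{J+1}$. In this case, we compute $X_J$ from $X_{J+1}$ by Lemma~\ref{l:close}. Finally, we set $X_j=X_J$ for all $j<J$. Both invariants are preserved, and we have used one run of the Gale--Shapley algorithm.

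If $J<L$, then by (b) both $M_{t-1}$ and $M_t$ are within distance $\sum_{j\le J}240\,G\,2^j\le480\,G\,2^J$ of $\rd(X_{J+1})$. If $J=L$, the recourse is at most $2n\le2^{L+1}$. In both cases, it is at most $960\,G\,2^J$. An update with $J=j$ increases $\lfloor W_t/2^j\rfloor$, so there are at most $W_T/2^j$ such updates among the first $T$. The total recourse is thus at most
\[
960\,G\,(L+1)\,W_T=O(\eps^{-1}\log^2 n)\cdot W_T .\qedhere
\]
\end{proof}

We remark that one may start the counter at a uniformly random value in $\{0,\dots,2^L-1\}$. For a fixed sequence, an update of weight $k$ then has $J=j$ with probability at most $k/2^j$. So every single update has expected recourse $O(k\,\eps^{-1}\log^2 n)$.

\section{Optimality of the Recourse Bound}\label{s:low}
Theorem~\ref{t:up} cannot be improved even in very simple markets. A market is \emph{linear} if all pairs are acceptable, the agents on each side share one list, and all hospitals have the same quota $q$.

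\begin{theorem}\label{t:low}
There are constants $\gamma>0$ and $n_0$ such that the following holds for all $n\ge n_0$, $0<\eps\le1$, and integers $1\le q\le\eps\sqrt n$. For every deterministic online algorithm for \textsc{Dynamic Hospital Residents}, with underbooking or with overbooking, there are arbitrarily long update sequences with amortized recourse at least $\gamma\,\eps^{-1}\ln^2 n$. All their markets are linear with quota $q$.
\end{theorem}

We first translate both variants into one game. Let $N=\lfloor n/2\rfloor$. The initial market has residents $r_0\succ\dots\succ r_N$, called \emph{markers}, and hospitals of total quota at least $3n$. The adjusted quotas then sum to at least $2n$. An unmatched resident would force all hospitals to be full, so all residents are always matched. Let $\rk(r)$ be the index of $r$ in the hospitals' list, and let $\pos(r)$ be the index of its hospital in the residents' list. Both indices start at $1$. By envy-freeness, $\pos$ is nondecreasing in $\rk$. Define
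\[
\phi(i)=\begin{cases}q\pos(r_i)-\rk(r_i)&\text{for underbooking,}\\ \rk(r_i)-q\pos(r_i)&\text{for overbooking.}\end{cases}
\]
An \emph{interval} $I=[i,j]$ with integers $0\le i<j\le N$ has length $|I|=j-i$ and \emph{room} $\rho(I)=\phi(j)-\phi(i)$. Its \emph{interior} markers are $r_{i+1},\dots,r_{j-1}$.

A \emph{push} in an interval $I$ of length at least $2q$ is the following operation. No hospital has more than $2q$ residents, so $I$ contains consecutive markers $r_p,r_{p+1}$ at different hospitals. For underbooking, we add $q$ residents ranked between them. For overbooking, we add a hospital directly after the hospital of $r_p$. A push has weight $q$. It lowers by exactly $q$ the room of every interval that contains $I$ and whose two end markers are not reassigned.

\begin{observation}\label{o:room}
At all times, $\rho(I)\ge-q$ for every interval $I$, and $\rho([0,N])\le\eps n+q$.
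\end{observation}

\begin{proof}
Let $I=[i,j]$ and $\Delta=\pos(r_j)-\pos(r_i)$. For underbooking, the residents from $r_i$ to $r_j$ fit into $\Delta+1$ hospitals with at most $q$ seats each, so $\rho(I)\ge-q$. All hospitals before that of $r_N$ are desired, so they are filled to $c_h$ with better residents. Hence $\rk(r_N)\ge q(\pos(r_N)-1)-\eps n$, that is, $\phi(N)\le\eps n+q$. Also $\phi(0)\ge0$, as $r_0$ always has rank $1$.

For overbooking, each hospital strictly between those of $r_i$ and $r_j$ is desired and has at least $q$ residents. So $\rk(r_j)-\rk(r_i)\ge q(\Delta-1)$, that is, $\rho(I)\ge-q$. Moreover, $\rk(r_N)\le q\pos(r_N)+\eps n$ and $\pos(r_0)=1$. Hence $\phi(N)\le\eps n$ and $\phi(0)=1-q$.
\end{proof}

Put $\theta=12\eps/\ln N$ and $\ell=\lceil q/\theta\rceil$. For large $n$, we have $\theta\le1/2$ and hence $\ell\ge2q$. The \emph{score} of an interval and the \emph{base score} are
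\[
\sigma(I)=\ln|I|-\frac{\rho(I)}{\theta|I|}\qquad\text{and}\qquad\sigma_0=\ln(24\ell)+1 .
\]
The adversary repeatedly attacks a zone in the middle of an interval. If the algorithm confines its reassignments, the zone loses room and later attacks become more expensive. Otherwise, the algorithm pays for reassigning many markers around the zone.

\begin{lemma}\label{l:attack}
Let $|I|\ge\ell$, and let $\sigma(I)$ be the current score of $I$. The adversary can make pushes within $I$, of total weight $V$ with $0<V\le11\theta|I|$, during which the interior markers of $I$ are reassigned at least $V(\sigma(I)-\sigma_0)/(1452\,\theta)$ times.
\end{lemma}

\begin{proof}
We use induction on $|I|$ and call the strategy an \emph{attack} on $I$. If $|I|<24\ell$, then $\sigma(I)\le\sigma_0$ by Observation~\ref{o:room}. One push suffices, as $q\le\theta|I|$. If a proper subinterval of length at least $\ell$ has score at least $\sigma(I)$, we attack that subinterval.

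Assume that neither case applies. Let $\rho_0$ denote room at the start of the attack, and put $d=\rho_0(I)/|I|$. Every proper subinterval $J$ with $|J|\ge\ell$ has a smaller score than $I$. Using $y\ln(1/y)\le1/2$, we get
\begin{equation}\label{e:bal}
\rho_0(J)\ge d|J|-\theta|J|\ln(|I|/|J|)\ge d|J|-\theta|I|/2 .
\end{equation}

Fix an interval $Z_0$ of length $\lceil|I|/8\rceil\le|I|/6$ that contains the midpoint of $I$. At any time, the \emph{zone} is the smallest interval $Z$ with $Z_0\subseteq Z\subseteq I$ such that each end of $Z$ is an end of $I$ or a marker not reassigned since the start. The zone only grows. Put $U=11\theta|I|/4$. We repeatedly attack the current zone, by induction, as long as $|Z|\le|I|/4$ and the weight used so far is less than $3U$.

Let $v_1,\dots,v_m$ be the weights of these attacks, and let $V_i=v_1+\dots+v_i$ and $V=V_m$. We have $m\ge1$ and $v_i\le U$. Hence $0<V\le4U=11\theta|I|$.

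Consider the zone $Z$ at the start of the $i$-th attack. The two parts of $I$ to its left and right have length at least $|I|/4\ge\ell$. Applying \eqref{e:bal} to both gives $\rho_0(Z)\le d|Z|+\theta|I|$. The end markers of $Z$ have not been reassigned, and all earlier pushes were within $Z$. So $\rho(Z)=\rho_0(Z)-V_{i-1}$. With $|I|/8\le|Z|\le|I|/4$, the current score of $Z$ is at least
\[
\ln|Z|-\frac d\theta-\frac{|I|}{|Z|}+\frac{V_{i-1}}{\theta|Z|}\ \ge\ \sigma(I)-\ln8-8+\frac{4V_{i-1}}{\theta|I|}\ \ge\ \sigma(I)-11+\frac{11V_{i-1}}U .
\]
By induction, the number of reassignments of markers that are interior to the zone under attack is at least
\begin{equation}\label{e:sum}
\frac1{1452\,\theta}\Bigl(V(\sigma(I)-\sigma_0)-11V+\frac{11}U\sum_{i}v_iV_{i-1}\Bigr).
\end{equation}
It remains to make up for the term $-11V$. There are two reasons for stopping.

If $V\ge3U$, then $\sum_iv_iV_{i-1}=\frac12(V^2-\sum_iv_i^2)\ge\frac12V(V-U)\ge VU$. So \eqref{e:sum} is already large enough.

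Otherwise, the final zone has length more than $|I|/4$. At least $|I|/4-|I|/6=|I|/12$ markers are interior to it but not to $Z_0$. By the definition of the zone, each of them has been reassigned, and each became interior to the zone only after its first reassignment. These first reassignments are therefore not counted in \eqref{e:sum}. They number at least $|I|/12\ge V/(132\,\theta)=11V/(1452\,\theta)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:low}]
Let $n$ be large. Then $\eps n+q\le3\eps N$, so Observation~\ref{o:room} gives $\sigma([0,N])\ge\frac34\ln N$ at all times. Since $q/\eps\le\sqrt n$, we have $\ell\le\sqrt n\ln N$ and hence $\sigma_0\le\frac58\ln N$. By Lemma~\ref{l:attack}, an attack on $[0,N]$ of weight $V$ causes recourse at least
\[
\frac{V\ln N}{8\cdot1452\,\theta}=\Omega(V\eps^{-1}\ln^2n).
\]
As $V\le11\theta N\le N-1$, there are never more than $n$ residents. Afterwards, we delete the added agents, which takes weight $V$, and repeat.
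\end{proof}

\section{Blocking Pairs, Randomization, and Amortization}\label{s:other}
Our remaining bounds use one fixed sequence on a linear market with $n$ residents, the \emph{conveyor}. Each round deletes the last resident and adds a new first resident. Thus every rank grows by one per round. We run at least $2n$ rounds, so at least half of the added residents pass through all ranks. Since the sequence is fixed, the bounds also apply to randomized and offline algorithms.

We first show that the benefit of a few blocking pairs, observed in~\cite{BHN} for random markets, does not extend to the worst case.

\begin{proposition}\label{p:bp}
Let $n\ge10$ and $0\le\beta\le n^2/400$. Maintaining a matching with at most $\beta$ blocking pairs in \textsc{Stable Marriage} requires amortized recourse $\Omega(n^2/(n+\beta))$.
\end{proposition}

\begin{proof}
Run the conveyor with $n$ hospitals of quota one, and consider the matching after a round. Any unmatched resident blocks with any empty hospital, so at most $\sqrt\beta\le n/20$ residents are unmatched. Extend the matching to a permutation $\pi$ from ranks to positions. Each inversion $d<d'$ with $\pi(d')<\pi(d)$ gives its own blocking pair of the original matching, namely resident $d$ and hospital $\pi(d')$. Resident $d$ lies in at least $|\pi(d)-d|$ inversions, so $\sum_d|\pi(d)-d|\le2\beta$ (see also~\cite{DG}).

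Put $T=\lfloor40\beta/n\rfloor+1$. Fewer than $n/10$ residents have $|\pi(d)-d|\ge T/2$. Now compare two matchings $T$ rounds apart. At least $n-T-2(n/20+n/10)\ge n/2$ residents are matched within distance less than $T/2$ of their rank both times. Their ranks have grown by $T$, so they have changed hospitals. Hence every $2T$ updates cost at least $n/2$.
\end{proof}

Next, we show that randomization and foresight can save at most a logarithmic factor, and that Theorem~\ref{t:up} needs amortization.

\begin{proposition}\label{p:off}
Let $n$ be large, $\eps\le1/4$, and $1/\eps\le q\le\eps\sqrt n$. On the conveyor with quota $q$ and total quota at least $3n$, every sequence of $\eps$-underbooked or $\eps$-overbooked matchings has amortized recourse $\Omega(\eps^{-1}\log n)$. Moreover, some update has recourse $\Omega(\sqrt n)$.
\end{proposition}

\begin{proof}
As before, all residents are matched. Since $q\ge1/\eps$, all adjusted quotas lie between $(1-2\eps)q$ and $(1+2\eps)q$. So a resident of rank $d$ at position $p$ satisfies
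\begin{equation}\label{e:pos}
(1-2\eps)q(p-1)<d\le(1+2\eps)qp .
\end{equation}
Suppose that it has the same position at ranks $d\ge q/\eps$ and $d'$. Then
\[
d'\le(1+2\eps)\Bigl(\frac d{1-2\eps}+q\Bigr)\le(1+10\eps)d .
\]
While its rank grows from $\lceil\sqrt n\rceil$ to $n$, it is therefore reassigned $\Omega(\eps^{-1}\log n)$ times. This proves the first claim.

Now suppose that each round changes at most $\kappa$ pairs, and let a resident advance from position $p$ to $p'>p$ in one round. After the round, each hospital strictly between these positions has at least $q/2$ better residents. Each of them was previously absent or at a position at most $p$. Hence $(p'-p-1)q/2\le\kappa$, and the total advance in one round is at most $\kappa(2\kappa/q+1)$.

By \eqref{e:pos}, a resident that passes through all ranks advances by at least $n/(2q)$. The average total advance per round is thus at least $n/(4q)$. So $\kappa(2\kappa+q)\ge n/4$, and $q\le\sqrt n$ gives $\kappa=\Omega(\sqrt n)$.
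\end{proof}

\section{Conclusion}
We have determined the deterministic cost of keeping a changing two-sided market stable when quotas may deviate by an $\eps$-fraction. It is $\Theta(\eps^{-1}\log^2n)$ changed pairs per update. The upper bound holds for all preferences and quotas, and identical preferences already attain it.

For randomized algorithms, a gap between $\eps^{-1}\log n$ and $\eps^{-1}\log^2n$ remains. Randomization helps for list labeling~\cite{Ben}, and we do not know whether it helps for arbitrary preferences. For unit quotas, our guarantee limits the total number of withheld seats, and it would be interesting to bound the probability that any given seat is withheld. Finally, we have not optimized constants or running time. Testing the repair rule of Lemma~\ref{l:repair} on school choice data would show how much tolerance is needed in practice.

\end{document}
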